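# A short proof of mirror symmetry for triple products on an elliptic curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Polishchuk [P1] used Hodge theory to define higher products on Ext groups of hermitian holomorphic bundles. His main result is that the transversal triple products of line bundles on an elliptic curve are canonically homotopic to those of the Fukaya category of the mirror torus.

**Known proofs.** The double products were matched in [PZ]. The following arguments treat triple products.

- The proof in [P1] computes one family of products as lattice sums. It compares them with Fukaya's series using residues, quasi-periodicity and the theta addition formula. A second family comes from [P3], where the comparison is Kronecker's identity. The other cases follow by a recursion using the $A_\infty$ relations and Serre duality.
- In [P2], Polishchuk matches all transversal products of vector bundles. He proves a uniqueness theorem for $A_\infty$-structures and again uses [PZ] and [P3].
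- Kajiura [K1, K2], following Kontsevich and Soibelman [KS], also obtains the non-transversal products. He constructs an auxiliary dg category of step functions and delta forms, compares it with the smooth one, and applies homological perturbation theory. This is the most direct earlier approach I know.

Derived equivalences with the Tate curve are proved in [AS, LP]. These later works go beyond [P1], and I do not reprove their stronger conclusions.

**What is new.** I prove the result of [P1] by one calculation, valid for all degrees at once, which also gives the homotopy in closed form. The count of convex quadrilaterals is a combination of sign functions. The Hodge product is the same combination of error functions. Their difference is the required coboundary.

The only results quoted are the Hodge theorem and Riemann–Roch. The proof uses no theta identity, $A_\infty$ relation, distribution or perturbation theorem, and it does not assume the equality of double products. Section 4, which is not needed for this proof, gives a short proof of the other result of [P1], cyclic symmetry.

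**Borrowed ideas.** The passage from Dolbeault complexes to de Rham complexes on a line occurs in [AP, KS, K1]. Step 3 is an elementary case of the correspondence between polygons and gradient trees [FO]. Replacing signs by error functions is Zwegers's completion of indefinite theta series [Z], applied to polygon counts in [BKZ]. I have not found formula (3) for the homotopy in the literature.

## 2. Statement

Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with its flat metric. Put $t=\operatorname{Im}\tau>0$, $x=\operatorname{Im}z/t$ and $e(v)=\exp(2\pi iv)$. An *object* is a pair $(k,u)$ with $k\in\mathbb Z$ and $u=u'+\tau u''$, where $u',u''\in\mathbb R$.

### The Hodge side

Sections of the line bundle $L(k,u)$ are the functions $\varphi$ on $\mathbb C/\mathbb Z$ fixed by
$$(\gamma\varphi)(z)=e(k\tau/2+kz+u)\,\varphi(z+\tau).$$
The squared pointwise norm is $|\varphi|^2H$, where $H=\exp(-2\pi t(kx^2+2u''x))$.

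Morphisms from object $i$ to object $j$ are the harmonic $(0,*)$-forms with values in $L(k_j-k_i,u_j-u_i)$. Let $\operatorname{pr}$ be the harmonic projection and $Q=\bar\partial^*G$, with $G$ the Green operator. Thus $Q$ kills sections. For a $(0,1)$-form $\omega$, the section $Q\omega$ is the $\bar\partial$-primitive of $\omega-\operatorname{pr}\omega$ orthogonal to the holomorphic sections. Both operators are bounded in $L^2$. The products are
$$m_2(a,b)=\operatorname{pr}(ab),\qquad m_3(a,b,c)=\operatorname{pr}\big(Q(ab)c-(-1)^{|a|}aQ(bc)\big).$$

### The Fukaya side

The object $(k,u)$ gives a circle in $\mathbb R^2/\mathbb Z^2$ whose *lifts* are the lines $\ell(x)=kx+u''+n$, $n\in\mathbb Z$. Objects are *transversal* if their circles are pairwise distinct. Parallel circles are allowed. Morphisms from $i$ to $j$ are spanned by the intersection points, of degree $0$ if $k_i<k_j$ and degree $1$ if $k_i>k_j$.

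A *chain* $(0\dots r)$ consists of lifts $\ell_0,\dots,\ell_r$ of transversal objects such that cyclically consecutive lines cross. The crossings $01,12,\dots,r0$ are its *corners*, with abscissae $x_{ij}=x_{ji}$. A corner $ij$ is an *ascent* if $k_i<k_j$ and a *descent* if $k_i>k_j$. Joining the corners in order gives a closed polygon, with weight
$$W=e\Big(\tau\oint y\,dx+\sum_i u_i'\,(x_{i,i+1}-x_{i-1,i})\Big).$$

A $\mathbb Z^2$-invariant function $F$ on chains defines an operation
$$[F](P_1,\dots,P_r)=\sum F(0\dots r)\,W(0\dots r)\,P_{0r}.$$
The sum is over chains modulo $\mathbb Z^2$ whose first $r$ corners lie over $P_1,\dots,P_r$. The output $P_{0r}$ is the image of the last corner, viewed as a morphism from $0$ to $r$.

The Fukaya products are $m_2'=[T]$ and $m_3'=[N]$. Here $T=1$ on clockwise triangles, $N=\operatorname{sgn}(x_{30}-x_{01})$ on clockwise convex quadrilaterals, and both vanish otherwise.

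A polygon turns right at an ascent exactly when its horizontal direction reverses there. It turns right at a descent exactly when that direction persists. Therefore:

> $(*)$ A triangle or quadrilateral is clockwise convex if and only if the local extrema of $x$ along it are exactly its ascents.

In particular, clockwise triangles have one descent, counterclockwise triangles have two, and clockwise convex quadrilaterals have two.

If three circles meet at a point, degenerate polygons need a convention. We then make all comparisons of abscissae after lowering each line of slope $k$ by $\epsilon k^2$, with $\epsilon\to0^+$, leaving the weights unchanged. This moves $x_{ij}$ by $\epsilon(k_i+k_j)$, so it removes the triple points. It is the convention of the series in [P1, §2.4]. Any other displacement removing triple points works equally well below.

### The dictionary

For lifts $\ell_i,\ell_j$, write $k=k_j-k_i$, $u=u_j-u_i$, $n=n_j-n_i$ and
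$$S_{ij}(x)=\tau kx^2/2+(u+n\tau)x.$$
If $k\ne0$, then $x_{ij}=-(n+u'')/k$. Define a constant and a Gaussian probability measure by
$$w_{ij}=e(-S_{ij}(x_{ij})),\qquad \mu_{ij}=\sqrt{2t|k|}\,\exp\big(-2\pi t|k|(x-x_{ij})^2\big)\,dx.$$
We have $S_{ij}=S_j-S_i$, where $S_i$ is the primitive of $(\tau\ell_i+u_i')\,dx$ vanishing at $0$. Hence
$$W(0\dots r)=w_{01}w_{12}\cdots w_{r0},\qquad w_{ij}w_{ji}=1.\tag{1}$$

Put $g_{ij}=1$ if $k>0$ and $g_{ij}=\mu_{ij}$ if $k<0$. On $E$, read $dx$ as the $(0,1)$-form $\bar\partial x$. An intersection point $P$ of the two circles corresponds to a residue class of $n$ modulo $k$. We identify it with
$$\theta_P=\sum_{n\text{ in this class}}w_{ij}\,g_{ij}\,e(nz).\tag{2}$$

After a rotation of the plane by $\pi$, this is the dictionary of [P1]. For $k>0$, (2) is a theta function with characteristic, normalized as in [PZ]. The degree-one generator $\alpha$ of [P1, §2.3] is $-2\pi i\,\theta_P$, which accounts for the factor $-2\pi i$ in [P1, §2.4].

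**Theorem 1.** *Let $F=0$ on clockwise triangles. On a counterclockwise triangle with descents $A,B$, taken in their order in the list $01,12,20$, let*
$$F=\tfrac12\operatorname{sgn}(x_B-x_A)\,\operatorname{erfc}\big(2\sqrt{\pi t\cdot\mathrm{Area}}\big),\tag{3}$$
*where $\operatorname{erfc}R=\frac2{\sqrt\pi}\int_R^\infty \exp(-v^2)\,dv$. Then $f_2=[F]$ converges absolutely. For all transversal objects we have $m_2=m_2'$ and, writing a dot for this product,*
$$(m_3'-m_3)(a,b,c)=(-1)^{|a|}a\cdot f_2(b,c)-f_2(a,b)\cdot c-f_2(a\cdot b,c)+f_2(a,b\cdot c).\tag{4}$$

Equation (4) is the definition of a homotopy in [P1, §1.1]. The homotopy is canonical: (3) depends only on the three objects, and it is unchanged when they are all tensored by the same $L(k,u)$.

## 3. Proof of Theorem 1

### Step 1. The operators pr and Q are integrals on a line

Fix lifts $\ell_i,\ell_j$ of distinct circles. The pointwise norm of $e(nz)$ is
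$$\rho_{ij}=|e(S_{ij})|=\exp\big(-\pi t(kx^2+2(n+u'')x)\big).$$
Call a smooth form $\varphi$ on $\mathbb R$ *decaying* if $\varphi$ and all its derivatives, multiplied by $\rho_{ij}$, decay exponentially. For example, $g_{ij}$ is decaying. For such a form,
$$\Pi_{ij}\varphi=\sum_{m\in\mathbb Z}\gamma^m\big(\varphi(x)e(nz)\big)$$
is a smooth form on $E$, and $\bar\partial\,\Pi_{ij}\varphi=\Pi_{ij}\,d\varphi$.

The operator $\gamma$ takes the $n$-th term of (2) to the $(n+k)$-th. Thus $\theta_P=w_{ij}\Pi_{ij}g_{ij}$ whenever $\ell_i,\ell_j$ cross over $P$. Moving the invariant factor $\theta_P$ inside the sum over $m$ gives
$$(\Pi_{hi}\varphi)\,\theta_P=\sum_{\ell_j}w_{ij}\,\Pi_{hj}(\varphi g_{ij}).\tag{5}$$
Here $\ell_j$ runs over the lifts crossing $\ell_i$ over $P$, and the series converges uniformly. The forms $\varphi g_{ij}$ are decaying because $\rho_{hj}=\rho_{hi}\rho_{ij}$. Left multiplication works in the same way.

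If $k=0$, then $u''\notin\mathbb Z$, so the bundle is nontrivial and has no harmonic forms.

If $k\neq0$, then $g_{ij}\rho_{ij}^2$ is a constant multiple of $g_{ji}$, ignoring the symbol $dx$. For $k>0$, the section $\theta_P$ is holomorphic. For $k<0$, the coefficient of $\overline{\theta_P}H$ is a series in $e(-nz)$ with constant coefficients, so $\bar\partial^*\theta_P=0$. The $|k|$ forms $\theta_P$ involve disjoint Fourier modes. By Riemann–Roch they are therefore an orthogonal basis of the harmonic forms.

Let $\varphi$ have the same degree as $g_{ij}$, and unfold the inner product $(\Pi_{ij}\varphi,\theta_P)$ to $\mathbb C/\mathbb Z$. Only the mode $e(nz)$ of $\theta_P$ can contribute, and it gives a constant times $\int\varphi g_{ji}$. Since $\int g_{ij}g_{ji}=1$,
$$\operatorname{pr}\Pi_{ij}\varphi=\Big(\int_{\mathbb R}\varphi g_{ji}\Big)\,\Pi_{ij}g_{ij}.\tag{6}$$
This holds in the other degree too, with the convention that a $0$-form has integral zero.

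Now let $\mu$ be a Gaussian probability measure that is decaying. Let $\Phi$ and $\Phi_{ij}$ be the distribution functions of $\mu$ and $\mu_{ij}$. Then
$$Q\,\Pi_{ij}\mu=\Pi_{ij}\psi,\qquad
\psi=\begin{cases}
\Phi-\int\Phi\,\mu_{ij},&k>0,\\
\Phi-\Phi_{ij},&k<0,\\
\Phi-\frac12+\frac12\operatorname{sgn}(\ell_j-\ell_i),&k=0.
\end{cases}\tag{7}$$
Indeed, $\psi$ is bounded. At an end of $\mathbb R$ where $\rho_{ij}$ grows, $\psi$ consists of tails of $\mu$ and $\mu_{ij}$, and a Gaussian tail is eventually smaller than its density. So $\psi$ is decaying. By (6), $\Pi_{ij}\psi$ is a primitive of $(1-\operatorname{pr})\Pi_{ij}\mu$ orthogonal to the holomorphic sections. This proves (7).

### Step 2. The Hodge products

Let $a,b,c$ be basis morphisms. By (1), (5) and (6), $m_2=[\int g_{01}g_{12}g_{20}]$. This integral is $1$ if there is exactly one descent and $0$ otherwise. Hence $m_2=m_2'$.

For degree reasons, every term of (4) vanishes unless the four objects form chains with exactly two descents. Assume from now on that they do.

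For any chain with exactly two descents, $A$ before $B$, take independent random variables $X_A,X_B$ with laws $\mu_A,\mu_B$. Put
$$s=\tfrac12\operatorname{sgn}(x_B-x_A),\qquad \hat s=\operatorname{Prob}(X_A<X_B)-\tfrac12.$$
Set $s=\hat s=0$ on all other tuples of lines. Rotating a chain exchanges $A$ and $B$ exactly when $01$ is a descent. So for $\phi\in\{s,\hat s\}$,
$$\phi(1230)=(-1)^{|a|}\phi(0123),\qquad \phi(130)=(-1)^{|a|}\phi(013).\tag{8}$$
Define
$$D_\phi(0123)=\begin{cases}
\phi(0123)-\phi(012)-\phi(023),&k_0\ne k_2,\\
\phi(0123)+\frac12\operatorname{sgn}(\ell_2-\ell_0),&k_0=k_2.
\end{cases}$$

We claim that $\operatorname{pr}(Q(ab)c)=[D_{\hat s}(0123)](a,b,c)$.

If $|a|=|b|$, then $Q(ab)=0$. Also $D_\phi(0123)=0$ for both choices of $\phi$: one triangle has the same two descents as the quadrilateral, and the other has only one descent.

If $|a|\ne|b|$, then $g_{01}g_{12}=\mu_A$ and $g_{23}g_{30}=\mu_B$. Apply (5), (7), (5) and (6) in turn. The chain $(0123)$ contributes its weight times $\int\psi\,\mu_B$, where $\psi$ is given by (7) for $\mu=\mu_A$ and $ij=02$. Since $\int\Phi_A\,\mu_B=\operatorname{Prob}(X_A<X_B)$, the three cases of (7) give
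$$\hat s(0123)-\hat s(012),\qquad \hat s(0123)-\hat s(023),\qquad \hat s(0123)+\tfrac12\operatorname{sgn}(\ell_2-\ell_0).$$
In the first two cases the omitted triangle has one descent. Each expression therefore equals $D_{\hat s}(0123)$, proving the claim.

The term $\operatorname{pr}(aQ(bc))$ gives the same integral for the rotated chain. Thus
$$m_3=\big[D_{\hat s}(0123)-(-1)^{|a|}D_{\hat s}(1230)\big].\tag{9}$$
For now the two parts are iterated sums. Step 4 shows that each converges absolutely.

### Step 3. The Fukaya product is the same expression with signs

We show that
$$N(0123)=D_s(0123)-(-1)^{|a|}D_s(1230).\tag{10}$$
If the descents are opposite corners with equal abscissae, break the tie by raising $\ell_0$ slightly. This changes neither $N$ nor the value of $s$ on triangles. We use it to define $s(0123)$ and $s(1230)$.

**Claim.** *$D_s(0123)=N(0123)$ if a vertical line separates the corners $01,12$ from the corners $23,30$. Otherwise $D_s(0123)=0$.*

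If $|a|=|b|$, we saw that $D_s=0$. By $(*)$, a clockwise convex quadrilateral then has its leftmost and rightmost corners in the same pair, so the pairs are not separated.

If $|a|\ne|b|$, write the pairs as $\{A,A'\}$ and $\{B,B'\}$, with $A',B'$ the ascents. Put $h=\ell_2-\ell_0$. The definition of $D_s$ reads
$$2D_s(0123)=\operatorname{sgn}(x_B-x_A)+\begin{cases}\operatorname{sgn}h(x_A),&h\text{ nondecreasing},\\ \operatorname{sgn}h(x_B),&h\text{ decreasing}.\end{cases}$$
So $D_s=\pm1$ when $x_B-x_A$, $h(x_A)$ and $h(x_B)$ all have the sign $\pm$, and $D_s=0$ otherwise.

In $h=(\ell_1-\ell_0)+(\ell_2-\ell_1)$, one summand vanishes at $x_A$. The other is increasing and vanishes at $x_{A'}$. Hence $h(x_A)$ has the sign of $x_A-x_{A'}$. Likewise, $-h=(\ell_3-\ell_2)+(\ell_0-\ell_3)$ shows that $h(x_B)$ has the sign of $x_{B'}-x_B$.

Thus $D_s$ is $1$ if the sequence $x_{A'},x_A,x_B,x_{B'}$ increases, $-1$ if it decreases, and $0$ otherwise. By $(*)$, this sequence is monotone exactly when the quadrilateral is clockwise convex and the pairs are separated. Its direction is then $\operatorname{sgn}(x_{30}-x_{01})$. This proves the claim.

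In a clockwise convex quadrilateral, a vertical line between the two descents meets two opposite sides. So exactly one of $(0123)$ and $(1230)$ satisfies the separation condition. Also $N(1230)=-(-1)^{|a|}N(0123)$, because the horizontal direction reverses at $01$ exactly when $|a|=0$. This proves (10).

### Step 4. Convergence and subtraction

Put $F=s-\hat s$, on both triangles and quadrilaterals. Let $\kappa_C\ge1$ be the absolute difference of slopes at a corner $C$. The variable $X_B-X_A$ is normal, with mean $x_B-x_A$ and variance $(\kappa_A^{-1}+\kappa_B^{-1})/(4\pi t)$. Therefore $F=s\cdot\operatorname{erfc}R$, where $R\ge0$ and
$$\frac{R^2}{2\pi t}=\frac{\kappa_A\kappa_B}{\kappa_A+\kappa_B}(x_A-x_B)^2=\min_\xi\big(\kappa_A(x_A-\xi)^2+\kappa_B(x_B-\xi)^2\big).$$
For a triangle the middle expression is twice the area, so $F$ agrees with (3).

Modulo $\mathbb Z^2$, the number of chains of horizontal width at most $d$ grows polynomially in $d$. Two estimates for a chain of width $d$ now give convergence.

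*The series $[T]$ and $[N]$.* Corners lie in a periodic discrete set, so nonzero sides have lengths bounded below. If $d>0$, a longest side has a nonzero neighbour, since the lines are distinct. These two sides span a triangle of area at least $\delta d$, with $\delta>0$ depending only on the objects. For a clockwise convex polygon this gives $|W|=\exp(-2\pi t\,\mathrm{Area})\le\exp(-2\pi t\delta d)$.

*The series $[F]$.* Around a chain, $\sum S_{ij}=0$. Taking imaginary parts and completing squares gives, for every real $\xi$,
$$|W|=\exp\Big(-\pi t\sum_{\text{corners }ij}(k_j-k_i)(x_{ij}-\xi)^2\Big).$$
Choose the minimizing $\xi$ above and use $\operatorname{erfc}R\le\exp(-R^2)$. Then
$$|FW|\le\exp\Big(-\pi t\sum_C\kappa_C(x_C-\xi)^2\Big)\le\exp(-\pi td^2/2).$$

So $[T]$, $[N]$ and $[F]$ converge absolutely.

When $k_0\ne k_2$, the triangles $(012)$ and $(023)$ have three descents in total. If one is counterclockwise, the other is therefore clockwise. Also $W(0123)=W(012)W(023)$ by (1). Cutting along this diagonal, and likewise along $13$, identifies the following sums over quadrilaterals, evaluated at $(a,b,c)$:
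$$\begin{aligned}
[F(012)]&=f_2(a,b)\cdot c,&\qquad [F(023)]&=f_2(a\cdot b,c),\\
[F(123)]&=a\cdot f_2(b,c),& [F(013)]&=f_2(a,b\cdot c).
\end{aligned}\tag{11}$$
If the two lines of a diagonal are parallel, both sides of its identities vanish. All four sums converge absolutely. Since $|D_s|\le|N|$ and
$$(D_s-D_{\hat s})(0123)=F(0123)-F(012)-F(023),$$
both parts of (9) converge absolutely as well.

Now subtract (9) from the formula for $m_3'$ given by (10). By (8), the terms involving four lines cancel, leaving
$$m_3'-m_3=\big[(-1)^{|a|}F(123)-F(012)-F(023)+F(013)\big].$$
By (11), this is (4). ∎

## 4. Cyclic symmetry

Let $V_1,\dots,V_{n+1}$ be hermitian holomorphic bundles on a compact hermitian complex manifold. Let $\alpha_i$ be a harmonic $V_i$-valued form of total degree $|\alpha_i|$. For $n\ge2$, the products of [M, P1] are $m_n=\operatorname{pr}\lambda_n$, where formally $Q\lambda_1=-\mathrm{id}$ and
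$$\lambda_n(\alpha_1,\dots,\alpha_n)=-\sum_{\substack{k+l=n\\k,l\ge1}}(-1)^{k+(l-1)(|\alpha_1|+\dots+|\alpha_k|)}\,Q\lambda_k(\alpha_1,\dots,\alpha_k)\,Q\lambda_l(\alpha_{k+1},\dots,\alpha_n).$$

For a holomorphic map $f:V_1\otimes\dots\otimes V_{n+1}\to\mathcal O$, put $\langle\xi,\eta\rangle=\int f(\xi\wedge\eta)$. We assume that $f$ is parallel for the Chern connections, as the contraction and trace pairings of Serre duality are. Theorem 1.1 of [P1] states no compatibility between $f$ and the metrics. Its proof, however, uses (12) below, and the statement fails for arbitrary $f$, as the closing remark shows. We use the assumption only to obtain (12).

**Theorem 2.**
$$\langle m_n(\alpha_1,\dots,\alpha_n),\alpha_{n+1}\rangle=(-1)^{n(|\alpha_1|+1)}\langle\alpha_1,m_n(\alpha_2,\dots,\alpha_{n+1})\rangle.$$

Polishchuk expands the recursion twice, and more general versions are proved in [K3, CL]. Here his cancellation becomes the fact that a matrix commutes with its square.

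*Proof.* We begin with the standard adjointness argument, as in [CL]. Consider first the pairing between a bundle and its dual. The conjugate-linear Hodge star carries $\operatorname{im}\bar\partial$ onto $\operatorname{im}\bar\partial^*$. Hence $\operatorname{im}\bar\partial^*$ pairs to zero with $\ker\bar\partial^*=(\operatorname{im}\bar\partial)^\perp$. Now $Q$ takes values in $\operatorname{im}\bar\partial^*$, and $1-\bar\partial Q$ takes values in $\ker\bar\partial^*$. Stokes' theorem gives
$$\langle Q\xi,\eta\rangle=\langle Q\xi,\bar\partial Q\eta\rangle=(-1)^{|\xi|}\langle\bar\partial Q\xi,Q\eta\rangle=(-1)^{|\xi|}\langle\xi,Q\eta\rangle.\tag{12}$$
Parallel bundle maps commute with $\bar\partial$ and $\bar\partial^*$, and hence with $Q$. So (12) holds for the pairings defined by $f$. Since $1-\operatorname{pr}=\bar\partial Q+Q\bar\partial$ and $\bar\partial\alpha_i=Q\alpha_i=0$, we may replace $m_n$ by $\lambda_n$ in the theorem.

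Put
$$\nu_i=\sum_{r\le i}(|\alpha_r|+1),\qquad \varepsilon_{ij}=j-i-1+\sum_{i<r\le j}(j-r)|\alpha_r|.$$
Define matrices $a,\Lambda,q$, indexed by $0,\dots,n+1$, whose only nonzero entries are
$$a_{i,i+1}=(-1)^{\nu_i}\alpha_{i+1},\qquad \Lambda_{ij}=(-1)^{\varepsilon_{ij}}\lambda_{j-i}(\alpha_{i+1},\dots,\alpha_j),\qquad q_{ij}=(-1)^{\nu_i}Q\Lambda_{ij},$$
with $j-i\ge2$ in the last two. Since
$$\varepsilon_{ij}-\varepsilon_{ir}-\varepsilon_{rj}=1+(j-r)(|\alpha_{i+1}|+\dots+|\alpha_r|),$$
the recursion says exactly that $\Lambda=(a-q)^2$. So $\Lambda$ commutes with $a-q$, that is,
$$\Lambda a-a\Lambda=\Lambda q-q\Lambda.$$

Apply $\int f$ to the $(0,n+1)$ entry. The right side vanishes term by term by (12), because $|\Lambda_{0r}|\equiv\nu_r \pmod 2$. The left side then gives the theorem, because $\nu_n+\varepsilon_{0n}+\varepsilon_{1,n+1}\equiv n(|\alpha_1|+1)\pmod 2$. ∎

**Remark (some compatibility is necessary).** On $E$, take transversal objects of slopes $0,-1,0,1$. Every coefficient in (9) equals $\hat s(0123)\pm\frac12$, so none is zero. As functions of the $u_i'$, the weights are nonzero multiples of distinct characters. Hence for suitable $u_i'$ we have $m_3(\alpha_1,\alpha_2,\alpha_3)\ne0$, with $V_1,V_2,V_3$ of degrees $-1,1,1$.

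Take a line bundle $V_4$ of degree $-3$. Let $f$ be a nonzero holomorphic section of the degree-two bundle $(V_1\otimes\dots\otimes V_4)^{-1}$. By Serre duality, some $\alpha_4\in H^{1,1}(V_4)$ makes the left side of Theorem 2 nonzero. The right side is zero, since $m_3(\alpha_2,\alpha_3,\alpha_4)$ lies in $H^{1,0}$ of a line bundle of degree $-1$.
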